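# Entire minimizers and splitting: two short proofs by displacing a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assouline and Mazzucchelli proved that $N$-body problems with subharmonic pair potentials have no entire free-time minimizers. They deduced this from a generalized Cheeger–Gromoll splitting theorem, using regularized potentials and a uniform version of Marchal's theorem. We show that it follows from a single averaging inequality. The argument also excludes fixed-time minimizers, of any energy, for every nonconstant nonpositive subharmonic potential. Independently, we give a short proof of their splitting theorem from one second-variation formula.

## 1. Introduction

### The two theorems

Let $N\ge2$, $d\ge3$ and $m_1,\dots,m_N>0$. Give $E=(\mathbb R^d)^N$ the mass norm $|x|^2=\sum_i m_i\|x_i\|^2$. The class $\mathcal V_{N,d}$ of [AM] consists of the potentials $V=-U$ with

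$$U(x)=\sum_{i<j}f_{ij}(\|x_i-x_j\|).\tag{1}$$

Here each $f=f_{ij}$ is smooth and positive on $(0,\infty)$, we set $f(0)=\infty$, and:

- **(f1)** $r^{d-1}f'(r)$ is nonincreasing;
- **(f2)** $C^{-1}(1+r)^{-a}\le f(r)\le C(1+r^{-a})$ for some $a\in(0,2)$ and $C>0$;
- **(f3)** $f(r)/\log(1/r)\to\infty$ as $r\to0$.

The action of an absolutely continuous curve on a compact interval is

$$A(\gamma)=\int\Big(\tfrac12|\dot\gamma|^2+U(\gamma)\Big)\,dt.$$

A curve $\gamma:\mathbb R\to E$ is an *entire free-time minimizer* if each restriction to a compact interval has least action among all curves with the same endpoints, whatever their duration. It is an *entire fixed-time minimizer* if each such restriction has finite action, and has least action among curves on the same interval with the same endpoints.

**Theorem 1** ([AM, Theorem 1]). *No potential in $\mathcal V_{N,d}$ admits an entire free-time minimizer.*

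**Theorem 2** ([AM, Theorem 2]). *Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge2$. Let $U>0$ be a smooth function such that*

$$\operatorname{Ric}_g\ge\frac{\Delta U}{2U}\,g\tag{2}$$

*and the metrics $Ug$ and $U^{-1}g$ are complete. Suppose $Ug$ has a line, that is, a unit-speed minimizing geodesic defined on $\mathbb R$. Then $U$ is constant and $(M,g)$ is isometric to $M'\times\mathbb R$, where $M'$ is complete and has nonnegative Ricci curvature.*

### Previous proofs

For the Newtonian potential and $d\ge2$, Theorem 1 is due to da Luz and Maderna [DM]. Their proof uses homogeneity, the parabolic asymptotics of free-time minimizers, and Marchal's theorem on the absence of collisions [Mar, Ch].

For the whole class $\mathcal V_{N,d}$, the only proof I know is that of [AM]. It regularizes the potential, proves uniform Hölder estimates and a uniform Marchal theorem, transfers the minimizer to the regularized problem, and applies Theorem 2.

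Theorem 2 with $U$ constant is the Cheeger–Gromoll theorem [CG], for which Eschenburg and Heintze [EH] gave an elementary proof. The proof of the general case in [AM] uses Busemann functions, the maximum principle, Bochner's formula, a Riccati comparison away from the cut locus, and smooth solvability of the Dirichlet problem.

Related splitting theorems for complete $g$ appear in [APX, HW, SWZ]. The last two obtain Laplacian comparison from the second variation of weighted length, and finish with elliptic regularity and Bochner's formula.

### What is new

For a function $U$ on a Euclidean space, let $U_R(x)$ be its mean over the ball $B(x,R)$, and put $U_0=U$. We call $U:E\to[0,\infty]$ *superharmonic* if it is lower semicontinuous and $U_R\le U$ for all $R>0$. To my knowledge, the following two statements are new.

**Theorem 3.** *Let $E$ be a finite-dimensional Euclidean space and let $U:E\to[0,\infty]$ be superharmonic. If $A$ has an entire fixed-time minimizer, then $U$ is constant.*

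**Corollary 4.** *Let $U$ be as in (1), with smooth positive $f_{ij}$ that satisfy (f1) and tend to $\infty$ at $0$. Then there is no entire fixed-time minimizer. In particular, for $d\ge3$, no entire solution of the Newtonian $N$-body problem, of any energy, minimizes the action on every compact interval.*

Section 2 proves Theorem 3, and Section 3 deduces Corollary 4 and Theorem 1. These proofs need no Riemannian geometry, no equations of motion and no exclusion of collisions.

Averaging over displaced curves is Marchal's idea [Mar]. It is used in [AM] with small displacements, to keep minimizers away from collisions. Our observation is that on an infinite time interval, a displacement of *any* size can be made at arbitrarily small average kinetic cost.

Section 4 proves Theorem 2 in full, without assuming the Cheeger–Gromoll theorem. It keeps the Busemann functions and the maximum principle. One second-variation formula replaces the other tools listed above.

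## 2. Proof of Theorem 3

Let $\gamma$ be an entire fixed-time minimizer, and fix $R,T>0$. Let $\zeta$ equal $1$ on $[-1,1]$ and decrease linearly to $0$ at both ends of $J=[-1-T,1+T]$. Let $\xi$ be uniformly distributed in $B(0,R)$.

On $J$, the curve $\eta=\gamma+\zeta\xi$ has the same endpoints as $\gamma$. Since $\mathbb E\,\xi=0$,

$$\mathbb E\,|\dot\eta|^2\le|\dot\gamma|^2+R^2\dot\zeta^2,\qquad \mathbb E\,U(\eta)=U_{\zeta R}(\gamma)\le U(\gamma).$$

The action of $\gamma|_J$ is finite and $\int_J\dot\zeta^2\,dt=2/T$. So minimality and Tonelli's theorem give

$$0\le\mathbb E\,A(\eta)-A(\gamma|_J)\le\frac{R^2}{T}+\int_{-1}^1\big(U_R(\gamma)-U(\gamma)\big)\,dt.$$

Letting $T\to\infty$, we obtain

$$\int_{-1}^1U(\gamma)\,dt\le\int_{-1}^1U_R(\gamma)\,dt\qquad\text{for every }R>0.\tag{3}$$

We now compare large balls, as in Nelson's proof of Liouville's theorem [N]. Fix $y\in E$ and put $D=\max_{|t|\le1}|\gamma(t)-y|$. For $|t|\le1$ we have $B(\gamma(t),R)\subset B(y,R+D)$. Since $U\ge0$,

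$$U_R(\gamma(t))\le(1+D/R)^{\dim E}\,U_{R+D}(y)\le(1+D/R)^{\dim E}\,U(y).$$

Insert this in (3), let $R\to\infty$, and take the infimum over $y$. With $\mu=\inf U<\infty$, the result is

$$\int_{-1}^1U(\gamma)\,dt\le2\mu.$$

Hence $U(x_0)=\mu$ at some point $x_0$ of the curve. Then $U_R(x_0)\le\mu$ for all $R$, so $U=\mu$ almost everywhere. By lower semicontinuity, $U=\mu$ everywhere. ∎

## 3. The $N$-body problem

**Proof of Corollary 4.** The function $U$ is not constant, so we need only check that it is superharmonic. It is continuous with values in $(0,\infty]$. Where it is finite it is smooth, and by (f1) its Laplacian in the mass metric is

$$\Delta U=\sum_{i<j}\Big(\frac1{m_i}+\frac1{m_j}\Big)\,r^{1-d}\big(r^{d-1}f_{ij}'(r)\big)'\Big|_{r=\|x_i-x_j\|}\le0.$$

Take a smooth concave nondecreasing $\chi$ with $\chi(s)=s$ for $s\le1$ and $\chi$ constant on $[2,\infty]$. The functions $k\chi(U/k)$ are smooth on all of $E$ and have nonpositive Laplacian. They therefore satisfy the classical mean value inequality. They increase to $U$ as $k\to\infty$, so $U_R\le U$. ∎

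**Proof of Theorem 1.** By (f3), each $f_{ij}$ tends to $\infty$ at $0$. It suffices to show that any two configurations $x,y$ are joined by a curve of finite action. Indeed, an entire free-time minimizer then has finite action on compact intervals. It is thus an entire fixed-time minimizer, contrary to Corollary 4.

As in [AM], we use a broken line. Choose $z\in E$ such that

$$z_i-z_j\notin\mathbb R(x_i-x_j)\cup\mathbb R(y_i-y_j)\qquad\text{for all }i<j.$$

This excludes only finitely many proper linear subspaces of $E$. For $0<s\le1$,

$$\|(1-s)(x_i-x_j)+s(z_i-z_j)\|\ge s\operatorname{dist}\big(z_i-z_j,\ \mathbb R(x_i-x_j)\big).$$

By (f2), it follows that $U((1-s)x+sz)\le C's^{-a}$ for some $a\in(0,2)$ and $C'>0$.

Put $s=t^\beta$ with $\frac12<\beta<\frac1a$. The resulting curve from $x$ to $z$ has action at most a constant times

$$\int_0^1\big(t^{2\beta-2}+t^{-a\beta}\big)\,dt<\infty.$$

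Join $y$ to $z$ in the same way, reverse that curve, and concatenate. ∎

*Remark.* We used neither the lower bound in (f2) nor the rate in (f3). As in [AM], the planar Newtonian case of [DM] is not covered, since $1/r$ is not superharmonic in the plane.

## 4. Proof of Theorem 2

An *upper support* of a function $u$ at $q$ is a smooth function $F$, defined near $q$, with $F\ge u$ and $F(q)=u(q)$. We use the following standard maximum principle of Hopf and Calabi [Ca]. Its short proof is recalled in the appendix.

**Lemma 5.** *Let $u$ be continuous on a connected Riemannian manifold. Suppose that for every point $q$ and every $\varepsilon>0$, it has an upper support $F$ at $q$ with $\Delta F(q)\le\varepsilon$.*

*(a) If $u\ge0$ and $u$ vanishes somewhere, then $u\equiv0$.*

*(b) If the manifold is an open interval of $\mathbb R$, then $u$ is concave.*

Following [EH], we aim to show that a Busemann function is affine. We build its supports from displaced curves, a familiar device (compare [W, HW, SWZ]). Measuring those curves by action rather than length keeps the computation short.

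Norms, $\exp$, parallel transport, curvature and differential operators refer to $g$. Let $\rho$ be the distance of $h=Ug$. For a curve $c$ in $M$, put

$$S(c)=\frac12\int\big(|\dot c|^2+U(c)\big)\,dt.$$

Then $S(c)\ge\operatorname{Len}_h(c)$, with equality when $|\dot c|^2=U(c)$.

### Step 1. Busemann functions and rays

Let $\gamma$ be a line of $h$, and set

$$b_\pm(x)=\lim_{s\to\infty}\big(\rho(x,\gamma(\pm s))-s\big).$$

By the triangle inequality, these limits exist and are $1$-Lipschitz for $\rho$. Also $b_++b_-\ge0$, with equality at $\gamma(0)$.

Let $b$ be either of $b_\pm$, and fix $q\in M$. Since $h$ is complete, there are unit-speed minimizing $h$-geodesics $\sigma_s$ from $q$ to $\gamma(\pm s)$. Along a sequence $s\to\infty$, they converge to an $h$-geodesic $\sigma:[0,\infty)\to M$. Passing to the limit in $\rho(\sigma_s(r),\gamma(\pm s))=\rho(q,\gamma(\pm s))-r$ gives

$$b(\sigma(r))=b(q)-r.\tag{4}$$

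Thus $\sigma$ leaves every compact set, so it has infinite length in the complete metric $U^{-1}g$. Parametrize it by that length. We obtain a smooth curve $c:[0,\infty)\to M$ with

$$c(0)=q,\qquad|\dot c|^2=U(c),\qquad b(q)=b(c(T))+S(c|_{[0,T]})\quad(T>0).\tag{5}$$

### Step 2. The second variation

Identify the tangent spaces along $c$ with $\mathbb R^n$ by a parallel orthonormal frame. Define symmetric matrices $K(t)$ by

$$\langle Kw,w\rangle=\langle R(w,\dot c)\dot c,w\rangle-\tfrac12\operatorname{Hess}U(w,w).$$

By (2) and (5),

$$\operatorname{tr}K=\operatorname{Ric}(\dot c,\dot c)-\tfrac12\Delta U\ge0.$$

Let $Z:[0,T]\to\mathbb R^{n\times n}$ be smooth, with $Z(0)=I$ and $Z(T)=0$. For small $v\in T_qM$, the curve

$$c_v(t)=\exp_{c(t)}\big(Z(t)v\big),\qquad0\le t\le T,$$

is defined, by compactness of $[0,T]$. It joins $\exp_qv$ to $c(T)$. Put

$$F_Z(\exp_qv)=b(c(T))+S(c_v).$$

By the Lipschitz property of $b$ and (5), $F_Z$ is an upper support of $b$ at $q$.

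Consider the variation $(s,t)\mapsto c_{sv}(t)$. Its $s$-curves are geodesics, so $D_sD_s\partial_t=R(\partial_s,\partial_t)\partial_s$. Writing $w=Zv$, we have at $s=0$

$$\partial_s^2\,\tfrac12|\dot c_{sv}|^2=|\dot w|^2-\langle R(w,\dot c)\dot c,w\rangle,\qquad\partial_s^2\,U(c_{sv})=\operatorname{Hess}U(w,w).$$

This does not require $c$ to be a $g$-geodesic. Integrating,

$$\operatorname{Hess}F_Z(q)=\int_0^T\big(\dot Z^{\mathsf T}\dot Z-Z^{\mathsf T}KZ\big)\,dt.\tag{6}$$

Write $F_T$ for the support given by $Z=\zeta I$, where $\zeta(t)=1-t/T$. Then

$$\operatorname{Hess}F_T(q)=\frac IT-\int_0^T\zeta^2K\,dt,\qquad\text{so}\qquad\Delta F_T(q)\le\frac nT.\tag{7}$$

This holds for both Busemann functions, every $q$ and every $T$. Lemma 5(a), applied to $b_++b_-$, gives

$$b_-=-b_+.$$

### Step 3. The matrices $K$ vanish

Let $\widetilde F_{T'}$ be the support in (7) for the other Busemann function, which is $-b$. For every $Z$ as above,

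$$-\widetilde F_{T'}\le b\le F_Z\quad\text{near }q,\text{ with equality at }q.$$

Hence $b$ is differentiable at $q$, and $\Delta F_Z(q)\ge-n/T'$. Letting $T'\to\infty$, we get $\Delta F_Z(q)\ge0$.

Now we use the usual perturbation of an index form. Let $\varphi\ge0$ be smooth with compact support in $(0,\infty)$, and put $X=\varphi K$. For large $T$ and $\varepsilon>0$, take $Z=\zeta I+\varepsilon X$ in (6), and take the trace. The kinetic cross term is $-\frac{2\varepsilon}T\int\operatorname{tr}\dot X\,dt=0$. Since $\operatorname{tr}K\ge0$, we find

$$0\le\Delta F_Z(q)\le\frac nT-2\varepsilon\int\zeta\varphi\operatorname{tr}(K^2)\,dt+\varepsilon^2\int\operatorname{tr}\big(\dot X^2-XKX\big)\,dt.$$

Let $T\to\infty$, divide by $\varepsilon$, and let $\varepsilon\to0$. This gives $\int\varphi\operatorname{tr}(K^2)\,dt\le0$. As $K$ is symmetric and $\varphi\ge0$ is arbitrary, $K\equiv0$.

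### Step 4. Conclusion

Formula (7) now reads $\operatorname{Hess}F_T(q)=I/T$. By Lemma 5(b), both $b$ and $-b$ are concave along every $g$-geodesic. So $b$ is affine along every $g$-geodesic, and

$$b(\exp_qv)=b(q)+db_q(v)\qquad\text{for every }q\text{ and all small }v.$$

Thus $b$ is smooth and $\nabla b$ is parallel.

The Lipschitz bound and (4) give $|db|_h=1$, that is, $|\nabla b|^2=U$. Therefore $U$ is constant. It follows that $g=U^{-1}h$ is complete, and (2) becomes $\operatorname{Ric}_g\ge0$.

The parallel unit field $\nabla b/\sqrt U$ has a complete flow of isometries $\Phi_t$, with $b\circ\Phi_t=b+t\sqrt U$. The field is normal to $M'=b^{-1}(0)$. Hence $(x,t)\mapsto\Phi_t(x)$ is an isometry from $M'\times\mathbb R$ onto $M$. The factor $M'$ inherits completeness and nonnegative Ricci curvature. ∎

## Appendix. Proof of Lemma 5

By hypothesis, if $\psi$ is smooth, then $u-\psi$ has no local minimum at a point $q$ where $\Delta\psi(q)>0$. Otherwise every upper support at $q$ would satisfy $\Delta F(q)\ge\Delta\psi(q)$.

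(a) Suppose $u\not\equiv0$, and work in a chart around a boundary point of $\{u=0\}$. Expand a coordinate ball inside $\{u>0\}$ until it touches the zero set at a point $p$. Then shrink it towards $p$. After an affine change of coordinates, we have a ball $\{\|x\|\le1\}$ that meets the zero set only at its boundary point $p$.

For large $\lambda$, the function $\psi=e^{-\lambda\|x\|^2}-e^{-\lambda}$ has $\Delta\psi>0$ on a small closed ball $B$ centered at $p$. We have $u>0$ on the compact set $\partial B\cap\{\psi\ge0\}$. So $u-\delta\psi>0$ on $\partial B$ for small $\delta>0$. But $u-\delta\psi$ vanishes at $p$, so it has an interior minimum in $B$, a contradiction.

(b) Suppose $u$ falls below its chord $\ell$ over $[s_0,s_1]$. For small $\delta>0$, the function $u-\ell-\delta(s-s_0)(s-s_1)$ has a negative minimum on that interval. The minimum is interior, again a contradiction. ∎
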